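\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\fra{\mathfrak{a}}
\def\frg{\mathfrak{g}}
\def\frh{\mathfrak{h}}
\def\fri{\mathfrak{i}}
\def\frl{\mathfrak{l}}
\def\frp{\mathfrak{p}}
\def\frL{\mathfrak{L}}
\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}

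\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Zl}{\ZZ_\ell}
\newcommand{\Fl}{\FF_\ell}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\Abar}{\overline{\calA}}
\newcommand{\Bbar}{\overline{\calB}}
\newcommand{\Rbar}{\overline{\calR}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\GQ}{\Gal(\Qbar/\QQ)}
\newcommand{\GK}{\Gal(\Qbar/K)}
\newcommand{\Kl}{\textup{Kl}}
\newcommand{\AS}{\textup{AS}}
\newcommand{\Frob}{\textup{Frob}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\St}{\textup{St}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\End}{\textup{End}}
\newcommand{\Rad}{\textup{Rad}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\GSp}{\textup{GSp}}
\newcommand{\ad}{\textup{ad}\,}
\newcommand{\upH}{\textup{H}}
\newcommand{\ep}{\epsilon}
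\newcommand{\wt}[1]{\widetilde{#1}}

\title[Open image for moments of hyper-Kloosterman sums]{Open image for the Galois representations attached to moments of hyper-Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A representation $V$ of $\SL_n$ defines a moment of the $n$-variable Kloosterman sum modulo $p$. Yun showed that, as $p$ varies, this moment is governed by a Galois representation. We determine the Lie algebra of its image when $n$ is an odd prime: for all but finitely many faithful irreducible $V$, the $n$-adic representation has open image in the full group of symplectic similitudes. Consequently only finitely many of these moments can be expressed through Galois representations of a given dimension, as happens in the identities conjectured by Evans. The proof computes the Galois action modulo $n^2$ in terms of Kummer classes. It uses no automorphic forms and needs no condition on Hodge numbers.
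\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Moments and their Galois representations}\label{ss:moments}
Let $\psi$ be a nontrivial additive character of $\FF_p$. The Kloosterman sum in $n$ variables is
\begin{equation*}
\Kl_n(p;a)=\sum_{t_1\cdots t_n=a}\psi(t_1+\cdots+t_n),\qquad a\in\FF_p^\times .
\end{equation*}
Up to sign, it is the trace function of Deligne's local system $\Kl_n$ on $\Gm$ over $\FF_p$, which has rank $n$ and is pure of weight $n-1$ \cite{Del}.

Let $\lambda$ be a partition of $k\geq1$ with fewer than $n$ parts. Applying its Schur functor to the standard representation $\St$ gives an irreducible representation $V$ of $\SL_n$. Applying it to $\Kl_n$ gives a local system $\Kl^V_n$, pure of weight $d=k(n-1)$.

\begin{defn}
The {\em $V$-moment} of $\Kl_n$ and its {\em middle cohomology} are
\begin{equation*}
m^V_n(p)=\sum_{a\in\FF_p^\times}\Tr(\Frob_a,\Kl^V_n),\qquad
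M^V_{!*,\FF_p}=\textup{Im}\big(\upH^1_c(\Gm,\Kl^V_n)\to\upH^1(\Gm,\Kl^V_n)\big).
\end{equation*}
\end{defn}

Suppose $n$ is odd. Improving on the virtual representations of Fu and Wan \cite{FW}, Yun \cite[\S1.3, \S3.3]{Yun} constructed for every prime $\ell$ a symplectic $\Ql$-vector space $M^V_\ell$ and a representation of geometric origin
\begin{equation*}
\rho^V_\ell:\GQ\to\GSp(M^V_\ell).
\end{equation*}
For large $p$, Frobenius has the same characteristic polynomial on $M^V_\ell$ and on $M^V_{!*,\FF_p}$, and this polynomial has integer coefficients. (Our normalization differs from his by a Tate twist.)

\subsection{Identities of Evans type}
Evans \cite{Evans} predicted that certain moments of $\Kl_2$ are given by Fourier coefficients of modular forms. Yun proved the remaining cases of these predictions, one of them with Vincent. He then listed further pairs $(n,V)$ for which $M^V_\ell$ is small enough to come from classical, Hilbert or Siegel modular forms \cite[\S1.4]{Yun}. Qin \cite{Qin2} proved six such identities, among them those for $\Sym^4\Kl_3$ and $\Sym^3\Kl_5$.

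For $n=2$, Fres\'an, Sabbah and Yu \cite{FSY} showed that all Hodge numbers are $0$ or $1$, and deduced potential automorphy from \cite{PT}. Qin extended this argument to a finite list of cases with $n\geq3$, such as $\Sym^k\Kl_3$ for $k\leq9$. He also showed that Hodge numbers larger than $1$ occur in most cases \cite{Qin1}, so that the argument stops there.

A more basic question is whether $M^V_\ell$ breaks up as $V$ grows. It is the first cohomology of a local system on a curve, and for a modular curve the Hecke operators cut such cohomology into two-dimensional pieces in every weight. A similar decomposition here would give infinitely many identities of Evans type. For $n\geq3$ we know of no earlier result that excludes it for an infinite family of $V$.

\subsection{The main result}
When $n$ is prime, $V$ is a faithful representation of $\SL_n$ exactly when $n\nmid k$. This holds for $n-1$ of the $n$ classes of highest weights modulo the root lattice.

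\begin{theorem}[proved in \S\ref{pf main}]\label{th:main}
Let $n$ be an odd prime and let $\ell=n$. For all but finitely many faithful irreducible representations $V$ of $\SL_n$, the image of $\rho^V_\ell$ is open in $\GSp(M^V_\ell)$. In particular, $\rho^V_\ell$ is absolutely irreducible on every open subgroup of $\GQ$.
\end{theorem}

The theorem covers $\Sym^k\Kl_n$ for every large $k$ prime to $n$. It also covers representations with arbitrarily large weight multiplicities.

\begin{cor}[proved in \S\ref{pf cor}]\label{c:main}
Let $n=\ell$ be an odd prime and fix $r\geq1$. The following hold for all but finitely many faithful irreducible $V$.
\begin{enumerate}
\item There is no identity
\begin{equation*}
m^V_n(p)=P\big(\Tr\,\rho_1(\Frob_p),\dots,\Tr\,\rho_s(\Frob_p)\big)\quad\textup{for all large }p,
\end{equation*}
in which $P$ is a polynomial over $\Qlbar$ and the $\rho_i$ are continuous, almost everywhere unramified $\Qlbar$-representations of $\GQ$ of dimension at most $r$.
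\item The characteristic polynomial of Frobenius on $M^V_{!*,\FF_p}$ is irreducible over $\QQ$ for a set of primes $p$ of positive lower density.
\end{enumerate}
\end{cor}

With $r=2$, part (1) excludes any polynomial expression in $p^{\pm1}$, Dirichlet characters and coefficients of holomorphic eigenforms.

The proof of Theorem \ref{th:main} has two ingredients.

The first is a formula for the Galois action modulo $\ell^2$ (Proposition \ref{p:kummer}). The weights of $V$ can be viewed as elements of $\ZZ[\zeta_n]$, and as such they are critical values of a Laurent polynomial. Its Picard--Lefschetz transformations are congruent to the identity modulo $n$, because $n$ divides $\binom nj$ for $0<j<n$. To first order, a Galois element therefore acts as a sum of root operators with Kummer classes as coefficients. The appearance of Kummer classes in the Galois action on paths goes back to Ihara \cite{Ihara} and Deligne \cite{Del3}. A related method, using primes at which branch points collide, was applied by Yelton to hyperelliptic Jacobians \cite{Yelton}.

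The second is a way to draw conclusions in characteristic zero from this congruence. The reduction of $V$ modulo $\ell$ is usually far from irreducible, so we work with an order in $\End(V)$ instead. A prime element among the weights gives an idempotent in this order. The Thue--Mahler theorem and the Nullstellensatz then show that the Galois operators generate the whole left ideal of that idempotent.

\subsection{What remains open}
We do not prove that $\rho^V_\ell$ is automorphic. The method is restricted to $\ell=n$, and it does not treat composite $n$ or the other groups considered in \cite{Yun}. We have not listed the finitely many exceptional $V$. When $n\mid k$ the hypersurface used below is singular. If moreover $V$ is self-dual, then $a\mapsto-a$ gives an extra symmetry, so the statement itself would have to change.

\subsection{Convention}
From now on $n=\ell$ is an odd prime and $n\nmid k$. We put $\zeta=e^{2\pi i/n}$, $K=\QQ(\zeta)$, $\calO=\ZZ[\zeta]$ and $\frl=(1-\zeta)$. The valuation at a prime $\frp$ of $K$ is $v_\frp$. Homology and cohomology are geometric, with $\Ql$-coefficients.

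We index the basis of $\St=\Ql^n$ by $\ZZ/n$, and regard $V$ as a representation of $\GL_n$. The map $\mu\mapsto\sum\mu_i\zeta^i$ identifies $\{\mu\in\ZZ^n:\sum\mu_i=k\}$ with
\begin{equation*}
\Xi=\{\nu\in\calO:\nu\equiv k\bmod\frl\}.
\end{equation*}
Thus the weights of $V$ form a finite subset of $\Xi$, and the set of roots is
\begin{equation*}
\Phi=\{\zeta^i-\zeta^j:i\neq j\}.
\end{equation*}
Note that $v_\frl$ equals $0$ on $\Xi$ and $1$ on $\Phi$.

For $\nu\in\Xi$, let $e_\nu\in\End(V)$ be the projector onto the weight space $V_\nu$, which may be zero. For $O\subset\Xi$ put $e_O=\sum_{\nu\in O}e_\nu$. For $\alpha=\zeta^i-\zeta^j$, let $E_\alpha=E_{ij}\in\End(V)$ be the action of the corresponding elementary matrix of $\mathfrak{gl}_n$. Finally $C\in\GL(V)$ is the action of the cyclic permutation matrix, so that $Ce_\nu C^{-1}=e_{\zeta\nu}$.

\section{Geometric setup}
In this section we realize $M^V_\ell$ in the relative homology of a torus, and describe that homology by Lefschetz thimbles.

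\subsection{A Laurent polynomial}\label{ss:f}
Let $X_1\subset\Gm^n$ be the torus $t_1\cdots t_n=1$, and let $f_1=(t_1+\cdots+t_n)/n$. Let $X=X_1^k$, of even dimension $d$. Let $f:X\to\AA^1$ be the sum of $k$ copies of $f_1$, and put $Z_z=f^{-1}(z)$.

The group $S_k$ permutes the factors of $X$. Multiplication of all coordinates by $\zeta$ is an automorphism $g$ of order $n$. It commutes with $S_k$ and satisfies $f\circ g=\zeta f$. For a representation $N$ of $S_k$, write $N_\lambda$ for the multiplicity space of the irreducible representation indexed by $\lambda$. Thus $V=(\St^{\otimes k})_\lambda$.

The critical points of $f_1$ are the points $(\zeta^j,\dots,\zeta^j)$. Hence those of $f$ are indexed by $c\in(\ZZ/n)^k$, with critical values
\begin{equation*}
\nu(c)=\zeta^{c_1}+\cdots+\zeta^{c_k}\in\Xi .
\end{equation*}
In logarithmic coordinates, each Hessian of $f_1$ is a multiple of the form $\sum s_i^2$ on the hyperplane $\sum s_i=0$. Its signed discriminant is $(-1)^{(n-1)/2}n$ modulo squares, and this is a square in $K$. So every critical point of $f$ is $K$-rational and nondegenerate, with trivial discriminant.

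The Newton polytope of $f$ is simplicial and contains the origin in its interior, and the monomials of $f$ are its vertices. Thus $f$ is convenient and nondegenerate, and has no vanishing cycles at infinity \cite{DL,NS}. Let $U\subset\AA^1_K$ be the complement of the critical values. The spaces
\begin{equation*}
\calF_z=\upH_d(X,Z_z)_\lambda(-d/2)
\end{equation*}
are the stalks of a lisse sheaf $\calF$ on $U$. Since $0\notin\Xi$, we have $0\in U$.

\begin{defn}
Let $F=\calF_0$. Intersection of boundaries in the smooth variety $Z_0$ gives an alternating form on $F$ with values in $\Ql(-1)$. Let $\Rad$ be the radical of its restriction to the invariants $F^g$, and put $M=F^g/\Rad$.
\end{defn}

The space $M$ is a symplectic representation of $\GQ$.

\subsection{Comparison with the moments}
The description of the moments by the hypersurface $Z_0$ is due to Fres\'an--Sabbah--Yu \cite{FSY}, and to Qin \cite{Qin2} for general $\lambda$. We include the short argument in our case.

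\begin{prop}\label{p:compare}
The representations $M(-d/2)$ and $M^V_\ell$ have the same semisimplification.
\end{prop}
\begin{proof}
The intersection form on $\upH_{d-1}(Z_0)=\upH^{d-1}_c(Z_0)(d-1)$ factors through the top weight quotient. We claim that it is nondegenerate there. Since $Z_0$ is smooth and affine, it has a smooth projective compactification whose boundary has normal crossings and supports an ample divisor. The space $\Gr^W_{d-1}\upH^{d-1}_c(Z_0)$ is a sub-Hodge structure of the cohomology of this compactification. Its classes vanish on the boundary, so they are primitive. The claim follows from the Hodge--Riemann relations.

The cokernel of $\upH_d(X,Z_0)\to\upH_{d-1}(Z_0)$ embeds in $\upH_{d-1}(X)$, which has weight $-2(d-1)$. So this map is onto the top weight quotient, and
\begin{equation}\label{M Gr}
M(-d/2)\cong\big(\Gr^W_{d-1}\upH^{d-1}_c(Z_0)\big)^g_\lambda(-1).
\end{equation}

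Now work in large characteristic $p$. The map $(s,t)\mapsto st$ makes $\Gm\times X$ a $\mu_n$-torsor over the space of $k$-tuples of points of $\Gm^n$ having the same product of coordinates. Hence
\begin{equation*}
\upH^1_c(\Gm,\Kl^V_n)=\upH^{d+1}_c\big(\Gm\times X,(nsf)^*\AS_\psi\big)^{\mu_n}_\lambda ,
\end{equation*}
where $\AS_\psi$ is the Artin--Schreier sheaf. No sign character of $S_k$ appears, because $n-1$ is even.

The corresponding group for $\AA^1\times X$ is $\upH^{d-1}_c(Z_0)^g_\lambda(-1)$. The two differ by contributions of $\upH^d_c(X)$ and $\upH^{d+1}_c(X)$, of weights $0$ and $2$. So their parts of weight $d+1\geq3$ agree. The weight $d+1$ part of $\upH^1_c(\Gm,\Kl^V_n)$ is $M^V_{!*,\FF_p}$ by \cite[\S2.5]{Yun}. We conclude by \eqref{M Gr}, generic base change and the Chebotarev theorem.
\end{proof}

\subsection{Lefschetz thimbles}\label{ss:thimbles}
We recall some Picard--Lefschetz theory; see \cite[Ch.~2]{AGV}, and \cite{Pham,NS} for the global setting. For a direction $\theta$ put
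\begin{equation*}
\upH_\theta(f)=\upH_d\big(X(\CC),\{\textup{Re}(e^{-i\theta}f)\geq R\}\big),\qquad R\gg0 .
\end{equation*}
This is also $\upH_d(X,Z_z)$ for any $z$ in the same half-plane. These spaces form a local system on the circle of directions. The K\"unneth formula gives an $S_k$-equivariant isomorphism of local systems $\upH_\theta(f)=\upH_\theta(f_1)^{\otimes k}$. The Seifert form on $\upH_\theta(f)$ is obtained by transporting one class to the opposite direction and intersecting it with the other. So, up to an overall sign, it is the $k$-th tensor power of the Seifert form of $f_1$.

Choose $\theta$ so that the rays $\nu+e^{i\theta}\RR_{\geq0}$ issuing from the critical values of $f$ are pairwise disjoint. The thimbles $\Gamma_j$ of $f_1$ in direction $\theta$ form a basis of $\upH_\theta(f_1)$, which we use to identify this space with $\St$. The thimble of $f$ at $c$ is $\Gamma_c=\Gamma_{c_1}\times\cdots\times\Gamma_{c_k}$.

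Since $n-1$ is even, turning once around a critical value preserves the orientation of a local thimble. As $g^n=1$, we may orient the local thimbles of $f_1$ so that $g$ permutes them cyclically.

Fix a path in $U(\CC)$ from the half-plane to $0$. It gives an identification
\begin{equation*}
F=V .
\end{equation*}
For each critical value $\nu$ we get a path $\gamma_\nu$ from $\nu$ to $0$, along the ray and then along the fixed path. The weight space $V_\nu$ is the $\lambda$-part of the span of the thimbles over $\gamma_\nu$. Let $T_\nu\in\GL(V)$ be the monodromy of the positive loop around $\nu$ defined by $\gamma_\nu$.

\begin{prop}\label{p:PL}
There is an integer matrix $L=1+\ell A$ of size $n$, for which all off-diagonal entries of $A-{}^tA$ are prime to $\ell$, with the following properties. Let $Q\in\End(V)$ be the difference of the actions of $L$ and ${}^tL$, viewed as elements of $\GL_n$.
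\begin{enumerate}
\item The radical of the form on $F$ is $\ker Q$, and $T_\nu=1+e_\nu Q$.
\item $g=\sum_\nu h_\nu Ce_\nu$, where each $h_\nu$ lies in the group generated by the $T_{\nu'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L$ be the matrix of the Seifert form of $f_1$, with the sign that makes its diagonal entries $1$. It is triangular for the ordering of the rays. The entries on the other side of the diagonal are, up to sign, the intersection numbers of the vanishing cycles $\delta_j=\partial\Gamma_j$. The intersection matrix of the $\partial\Gamma_c$ is $\pm(L^{\otimes k}-{}^tL^{\otimes k})$. After exchanging $L$ and ${}^tL$ if necessary, (1) is the Picard--Lefschetz formula.

The function $f_1$ is the mirror potential of $\PP^{n-1}$. For a suitable distinguished basis, the intersection numbers of its vanishing cycles are $\pm\binom{n}{j-i}$ for $0\leq i<j<n$; see \cite{Guz} and \cite[\S5]{TU}. These have $\ell$-adic valuation exactly $1$. Two distinguished bases are related by sign changes, reorderings and moves $\delta_j\mapsto\delta_j\pm(\delta_i\cdot\delta_j)\delta_i$. Such a move does not change the intersection numbers modulo $\ell^2$. This proves the assertion about $A$.

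For (2), note that $g\Gamma_c$ is the thimble at $c+(1,\dots,1)$ over the path $\zeta\gamma_{\nu(c)}$, with the chosen orientation. This path differs from $\gamma_{\zeta\nu(c)}$ by a loop that depends only on $\nu(c)$.
\end{proof}

\section{The Galois action modulo $\ell^2$}
The goal of this section is Corollary \ref{c:summary}. It contains all the information about the Galois action that the later sections use.

\subsection{An order in $\End(V)$}
Let $\calA\subset\End(V)$ be the $\Zl$-algebra generated by the $e_\nu$ and the $E_\alpha$. It contains the image of $\mathfrak{gl}_n(\Zl)$ and is normalized by $C$. It preserves a lattice, and $\calA\otimes\Ql=\End(V)$. Put $\Abar=\calA/\ell\calA$.

Let $E\in\Abar$ be the image of $A-{}^tA\in\mathfrak{gl}_n(\Zl)$. By Proposition \ref{p:PL},
\begin{equation*}
E=\sum_{\alpha\in\Phi}c_\alpha E_\alpha,\qquad c_{-\alpha}=-c_\alpha\in\Fl^\times .
\end{equation*}
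Since $\ell$ is odd, $\ell^j/j!\in\ell^2\Zl$ for $j\geq2$. Writing $L=\exp(\log L)$, and likewise for ${}^tL$, we obtain
\begin{equation}\label{T mod}
Q\equiv\ell E,\qquad T_\nu\equiv1+\ell e_\nu E\pmod{\ell^2\calA}.
\end{equation}
In particular the geometric monodromy of $\calF$ lies in $1+\ell\calA$. Modulo $\ell^2\calA$ it is abelian and killed by $\ell$.

\subsection{Kummer classes}
For $\sigma\in\GK$ define $\kappa_\sigma:K^\times\to\Fl$ by $\sigma(a^{1/\ell})=\zeta^{\kappa_\sigma(a)}a^{1/\ell}$. By Kummer theory, every homomorphism $K^\times\to\Fl$ is of this form. Let $\rho(\sigma)$ denote the action of $\sigma$ on $F=V$.

\begin{prop}\label{p:kummer}
For $\sigma\in\GK$ we have $\rho(\sigma)\in1+\ell\calA$ and
\begin{equation*}
\rho(\sigma)\equiv1+\ell\sum_{\nu\in\Xi}\sum_{\alpha\in\Phi}\kappa_\sigma(\nu/\alpha)\,c_\alpha\,e_\nu E_\alpha\pmod{\ell^2\calA}.
\end{equation*}
\end{prop}
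\begin{proof}
View $\gamma_\nu$ as an \'etale path to $0$ from the $K$-rational tangential base point at $\nu$ given by the parameter $z-\nu$ \cite[\S15]{Del3}. At that base point, the local thimble at $c$ is dual to the restriction map from $\upH^d(X,Z_z)$ to the vanishing cohomology at $c$. This map is Galois equivariant. For a nondegenerate critical point in an even number $d$ of variables, the vanishing cohomology is $\Ql(-d/2)$ twisted by the discriminant character \cite[XV, 2.2]{SGA7}. That character is trivial by \S\ref{ss:f}. So the local thimbles are Galois invariant vectors in the tangential fibre of $\calF$.

Write $\sigma(\gamma_\nu)=h_{\sigma,\nu}\gamma_\nu$ with $h_{\sigma,\nu}\in\pi_1(U_{\Qbar},0)$. We conclude that
\begin{equation*}
\rho(\sigma)e_\nu=h_{\sigma,\nu}e_\nu .
\end{equation*}

Let $\nu'\neq\nu$ be another critical value. On the cover $w^\ell=z-\nu'$, the path $\gamma_\nu$ carries an $\ell$-th root of $\nu-\nu'$ to an $\ell$-th root of $-\nu'$. Hence $h_{\sigma,\nu}$ acts on the fibre of this cover over $0$ by $\zeta^m$, where $m=\kappa_\sigma(\nu'/(\nu'-\nu))$. Thus $m$ is the coefficient of the loop around $\nu'$ in the class of $h_{\sigma,\nu}$ in $\upH_1(U,\Fl)$. By \eqref{T mod},
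\begin{equation*}
h_{\sigma,\nu}e_\nu\equiv e_\nu+\ell\sum_{\nu'\neq\nu}\kappa_\sigma\Big(\frac{\nu'}{\nu'-\nu}\Big)e_{\nu'}Ee_\nu\pmod{\ell^2\calA}.
\end{equation*}
The loop around $\nu$ does not contribute, since $e_\nu Ee_\nu=0$. Only terms with $\nu'-\nu\in\Phi$ are nonzero, and summing over $\nu$ gives the formula.
\end{proof}

\subsection{The Lie algebra modulo $\ell$}
By Proposition \ref{p:PL}(2), $g\in(1+\ell\calA)C$. The group $\mu_n$ acts freely on $\Xi$; let $\Xi_0$ be a set of orbit representatives. The element
\begin{equation*}
b=\sum_{j\in\ZZ/n}g^je_{\Xi_0}C^{-j}
\end{equation*}
lies in $1+\ell\calA$ and satisfies $gb=bC$. We change the identification $F=V$ by $b$. From now on $g=C$, and Proposition \ref{p:kummer} still holds as stated.

Let $\frh\subset\End(V)$ be the Lie algebra of the $\ell$-adic Lie group $\rho(\GK)$. It commutes with $C$. Let $\frL\subset\Abar$ be the image of $\frh\cap\calA$, a Lie algebra over $\Fl$.

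Let $\calD$ be the space of functions $K^\times\to\Fl$ spanned by the constant $1$ and the valuations $v_\frp$ for $\frp\neq\frl$. We also write $D$ for the element $\sum_\nu D(\nu)e_\nu$ of $\Abar$.

\begin{cor}\label{c:summary}
\begin{enumerate}
\item[]
\item $DE\in\frL$ for every $D\in\calD$.
\item $M=V^C/\Rad$, and $\Rad=V^C\cap\ker Q'$ for some $Q'\in\calA$ lifting $E$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Write $D=a+\sum a_\frp v_\frp$, and choose $\sigma$ with $\kappa_\sigma=-av_\frl+\sum a_\frp v_\frp$. A root is a unit away from $\frl$, and $v_\frl(\nu/\alpha)=-1$ for $\nu\in\Xi$ and $\alpha\in\Phi$. Hence $\kappa_\sigma(\nu/\alpha)=D(\nu)$. So $\ell^{-1}\log\rho(\sigma)$ lies in $\frh\cap\calA$ and reduces to $DE$.

(2) The form is $g$-invariant, so the radical of its restriction to $F^g$ is the intersection of $F^g$ with its radical on $F$. Take $Q'=\ell^{-1}Qb$.
\end{proof}

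\section{Irreducibility}
In this section we prove that $M$ is irreducible, even under certain ideals of $\frh$. The arithmetic input is in \S\ref{ss:thue}. We generate left ideals of $\Abar$ in \S\ref{ss:gen}, construct idempotents in \S\ref{ss:isolate}, and combine the two in \S\ref{ss:irr}.

\subsection{Prescribing the values of $D$}\label{ss:thue}
We use the Thue--Mahler theorem in the following form \cite[Ch.~8]{Lang}. For $u,u',w\in K^\times$ and a finite set of primes $S$, the equation $us^\ell-u's'^\ell=w$ has only finitely many solutions in $S$-integers $s,s'$. Here it matters that $\ell\geq3$.

\begin{lemma}\label{l:thue}
Let $B\subset K$ be a finite set, and let $S$ be a finite set of primes containing $\frl$. For all but finitely many $\nu\in\calO$, every function $B\to\Fl$ has the form $\beta\mapsto D(\nu+\beta)$, where $D\in\calD$ involves no $v_\frp$ with $\frp\in S$.
\end{lemma}
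\begin{proof}
Enlarge $S$ so that the ring of $S$-integers is principal and contains $B$, and so that differences of distinct elements of $B$ are $S$-units. We may assume $-\nu\notin B$. If the conclusion fails at $\nu$, there are $a_\beta\in\Fl$, not all zero, with
\begin{equation*}
\sum_\beta a_\beta=0,\qquad \sum_\beta a_\beta v_\frp(\nu+\beta)=0\quad\textup{for all }\frp\notin S .
\end{equation*}
A prime outside $S$ divides at most one $\nu+\beta$. So whenever $a_\beta\neq0$, the element $\nu+\beta$ is an $S$-unit times an $\ell$-th power. By the first equation this happens for two distinct elements $\beta,\beta'$. We get $\nu+\beta=us^\ell$ and $us^\ell-u's'^\ell=\beta-\beta'$, where $u,u'$ may be taken in a finite set. This leaves finitely many $\nu$.
\end{proof}

Let $\Sigma\subset\Xi$ be the set of $\nu$ for which the restriction of $\calD$ to $\nu+\Phi$ is not onto the space of all functions. By the lemma, $\Sigma$ is finite.

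\subsection{Generating a left ideal}\label{ss:gen}
Outside $\Sigma$, the operators $DE$ can move a weight vector along any single root. Inside $\Sigma$ we shall use only $E$ itself.

\begin{prop}\label{p:gen}
The following holds for all $V$ and all $\varpi\in\Xi$ outside a finite set that depends only on $n$. If a subspace $W\subset\Abar e_\varpi$ contains $e_\varpi$ and is stable under left multiplication by all $DE$, then $W=\Abar e_\varpi$.
\end{prop}
\begin{proof}
Filter $\Abar e_\varpi$ by the spans $N_m$ of the products $E_{\alpha_j}\cdots E_{\alpha_1}e_\varpi$ with $j\leq m$. Reordering such a product changes it by shorter ones. So $N_m/N_{m-1}$ is a quotient of the degree $m$ part $P_m$ of the polynomial ring $P=\Fl[\xi_\alpha:\alpha\in\Phi]$.

Define the {\em position} of a monomial $\xi_{\alpha_1}\cdots\xi_{\alpha_m}$ to be $\varpi+\alpha_1+\cdots+\alpha_m$. Left multiplication by $DE$ is induced by the map $\Delta_D:P_m\to P_{m+1}$ which sends a monomial $q$ of position $\nu$ to
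\begin{equation*}
\Delta_D(q)=\sum_{\alpha\in\Phi}D(\nu+\alpha)\,c_\alpha\,\xi_\alpha q .
\end{equation*}
By induction on $m$, it is enough to show that the $\Delta_D(P_m)$ span $P_{m+1}$. Let $\phi$ be a linear form on $P_{m+1}$ vanishing on all of them. We must show that $\phi=0$.

If $q$ has position outside $\Sigma$, then $\phi(\xi_\alpha q)=0$ for every $\alpha$. Therefore $\phi=\sum_{\gamma\in\Sigma+\Phi}\phi_\gamma$, where $\phi_\gamma$ is supported on the monomials of position $\gamma$. Let $P$ act on its graded dual by contraction. The vanishing of $\phi$ on $\Delta_1(P_m)$ says that
\begin{equation}\label{relations}
\sum_{\alpha\in\Phi}c_\alpha\,\xi_\alpha\,\phi_{\nu+\alpha}=0\qquad\textup{for all }\nu\in\Xi,
\end{equation}
where $\phi_\gamma=0$ for $\gamma\notin\Sigma+\Phi$.

Let $J$ be the $P$-module with generators indexed by $\Sigma+\Phi$ and relations \eqref{relations}. Consider its fibre at a nonzero point $(\xi_\alpha)$ over $\overline{\FF}_\ell$. A linear form on this fibre is a finitely supported function $u$ on $\Xi$ with $\sum_\alpha c_\alpha\xi_\alpha u(\nu+\alpha)=0$ for all $\nu$. The group algebra of a lattice has no zero divisors, so $u=0$. Hence $J$ is supported at the origin, and $P_{m_0}J=0$ for some $m_0$.

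The module $J$ depends only on $k\bmod n$ and on the $c_\alpha$, for which there are finitely many possibilities. So $m_0$ can be chosen in terms of $n$ alone. If $m\geq m_0$, then $P_{m+1}$ kills each $\phi_\gamma$, that is, $\phi=0$. If $m<m_0$, then for all but finitely many $\varpi$ no monomial of degree $m$ has its position in $\Sigma$, and again $\phi=0$.
\end{proof}

\subsection{Isolating a weight}\label{ss:isolate}
Call a subset of $\Xi$ {\em sparse} if no two distinct elements differ by a sum of at most three roots.

\begin{prop}\label{p:isolate}
Fix $r\geq1$. For all but finitely many faithful $V$, there are weights $\varpi_1,\dots,\varpi_r$ of $V$ whose $\mu_n$-orbits $O_1,\dots,O_r$ are distinct and have sparse union, and such that each pair $(\varpi,O)=(\varpi_i,O_i)$ has the following properties.
\begin{enumerate}
\item $\varpi\notin\Sigma$, and the conclusion of Proposition \ref{p:gen} holds for $\varpi$.
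\item The element $x=e_OE$ lies in $\frL$.
\item There is $D\in\calD$ such that, for $y=DE$, we have
\begin{equation*}
x^2=0,\qquad xy^2x=0,\qquad xye_O=e_O .
\end{equation*}
\end{enumerate}
\end{prop}
\begin{proof}
{\em Step 1: choice of the weights.} Put $\|\nu\|^2=\sum_\tau|\tau\nu|^2$, the sum being over the complex embeddings of $K$. This norm is invariant under the Weyl group. Let $R$ be the norm of the highest weight of $V$; we may assume that $R$ is large. All weights have norm at most $R$. Their convex hull contains the ball of radius $c_1R$ about $0$, where $c_1>0$ depends only on $n$. Every point of $\Xi$ in that hull is a weight.

By the prime ideal theorem for the principal class, the number of principal primes of $K$ with norm in $[N,2N]$ tends to infinity with $N$. The cyclotomic units map onto $(\calO/\frl)^\times$, and the units congruent to $1$ modulo $\frl$ have finite index in $\calO^\times$. By Dirichlet's unit theorem, each such prime therefore has a generator in $\Xi$ whose conjugates have comparable absolute values.

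Consequently there is $c_2>0$, depending only on $n$, such that the number of weights $\varpi$ that are prime elements with $|\tau\varpi|\geq c_2R$ for all $\tau$ tends to infinity with $R$. For large $R$ we can choose $r$ of them with distinct orbits and sparse union. They avoid any finite set fixed in advance, which gives (1).

Fix one of them, $\varpi=\sum\mu_i\zeta^i$. The weights divisible by $\varpi$ lie in $I\varpi$, where
\begin{equation*}
I=\{a\in1+\frl:\ |\tau a|\leq c_2^{-1}\textup{ for all }\tau\}.
\end{equation*}
This finite set does not depend on $V$. For large $R$, the set $I\varpi$ is sparse and $v_\varpi=1$ on it.

{\em Step 2: a loop that acts as the identity.} For $\nu\in\Xi$ and $D\in\calD$ we have
\begin{equation}\label{loop}
e_\nu EDEe_\nu=-\sum_{\beta\in\Phi}D(\nu+\beta)\,c_\beta^2\,E_{-\beta}E_\beta e_\nu .
\end{equation}
Call $\alpha=\zeta^i-\zeta^j$ {\em admissible} if $\mu_i\not\equiv\mu_j\bmod\ell$. Since $n\nmid k$, the $\mu_i$ are not all congruent. As $n$ is prime, it follows that every $\mu_n$-orbit in $\Phi$ contains an admissible root.

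For admissible $\alpha$, suppose that
\begin{equation}\label{D alpha}
D(\varpi\pm\alpha)=\pm c_\alpha^{-2}(\mu_i-\mu_j)^{-1},\qquad D(\varpi+\beta)=0\ \textup{ for }\beta\in\Phi\smallsetminus\{\pm\alpha\}.
\end{equation}
Since $[E_\alpha,E_{-\alpha}]e_\varpi=(\mu_i-\mu_j)e_\varpi$, formula \eqref{loop} gives $e_\varpi EDEe_\varpi=e_\varpi$.

Such a $D$ exists because $\varpi\notin\Sigma$. Put $y=DE$. Both $E$ and $y$ lie in $\frL$, so they commute with $C$. Together with the sparseness of $O$, this gives $xye_O=e_O$ and $x^2=0$. A nonzero term of $xy^2x$ would need a closed path of three roots at $\varpi$ whose other two vertices lie in $\{\varpi\pm\alpha\}$. There is none, since neither $0$ nor $2\alpha$ is a root. This proves (3).

{\em Step 3: removing the other multiples of $\varpi$.} Consider the elements of $\frL$ of the form
\begin{equation*}
x'=\sum_{a\in I}b_aE,\qquad b_a\in e_{a\varpi}\Abar e_{a\varpi},\quad b_1=e_\varpi ,
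\end{equation*}
with $\sum_ab_a$ commuting with $C$. One example is $v_\varpi E$. Since $I\varpi$ is sparse, $x'^2=0$. So for $D\in\calD$ the element
\begin{equation}\label{sandwich}
-\tfrac12[x',[x',DE]]=x'DEx'=\sum_{a\in I}b_a\,(e_{a\varpi}EDEe_{a\varpi})\,b_aE
\end{equation}
lies in $\frL$.

Let $a\in I\smallsetminus\mu_n$. There is an admissible $\alpha$ with $a\alpha\notin\Phi$. Otherwise $a\Phi=\Phi$, so that $a$ would be a root of unity congruent to $1$ modulo $\frl$, and would lie in $\mu_n$.

Apply Lemma \ref{l:thue} with $B=\Phi\cup a^{-1}\Phi$ and with $S$ the set of primes dividing $a\ell$. For large $R$ it gives $D$ which satisfies \eqref{D alpha} and also
\begin{equation*}
D(a\varpi+\beta)=D(\varpi+a^{-1}\beta)=0\qquad\textup{for all }\beta\in\Phi .
\end{equation*}
These conditions are compatible because $\pm\alpha\notin a^{-1}\Phi$. With this $D$, the operation \eqref{sandwich} keeps $b_1=e_\varpi$, replaces $b_a$ by zero, and keeps zero coefficients zero. Doing this for each $a\in I\smallsetminus\mu_n$ in turn, we arrive at $e_OE\in\frL$.
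\end{proof}

For $x,y$ as in the proposition, put
\begin{equation*}
\ep_+=xy,\qquad\ep_-=yx,\qquad H=[x,y]=\ep_+-\ep_-\in\frL .
\end{equation*}
By (3) we have $xyx=x$, and $\ep_+,\ep_-$ are orthogonal idempotents. Moreover $e_O\ep_+=\ep_+$ and $\ep_+e_O=e_O$.

Let $\wt H\in\calA$ be any lift of $H$. Its eigenvalues have residues in $\{1,0,-1\}$. By Hensel's lemma, the spectral projectors $\wt\ep_\pm$ for the residues $\pm1$ lie in $\Zl[\wt H]$ and lift $\ep_\pm$.

\subsection{Irreducibility under an ideal}\label{ss:irr}
We keep one pair $(\varpi,O)$ and the elements $x,y$ of Proposition \ref{p:isolate}.

\begin{prop}\label{p:irr}
Let $\fri$ be an ideal of $\frh$ that contains a lift $\wt x\in\calA$ of $x$. Then $M$ is an absolutely irreducible $\fri$-module. Moreover, for every lift $\wt H\in\frh\cap\calA$ of $H$, the projector $\wt\ep_+$ is nonzero on $M$.
\end{prop}
\begin{proof}
Let $\calB$ be the centralizer of $C$ in $\calA$, and let $\calR\subset\calB$ be the $\Zl$-algebra generated by $\fri\cap\calA$. Write $\Rbar\subset\Bbar=\calB/\ell\calB$ for their images in $\Abar$. Then $\Rbar$ is stable under brackets with $\frL$. It contains $x$, hence $H$, hence $\ep:=\ep_+=(H^2+H)/2$.

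{\em Step 1: $\ep DE\ep\in\Rbar$ for all $D\in\calD$.} For $b\in e_\varpi\Abar e_\varpi$ put $b^\natural=\sum_jC^jbC^{-j}$. Since $\ep e_O=e_O$, the set
\begin{equation*}
\calC=\{b\in e_\varpi\Abar e_\varpi:\ b^\natural\ep\in\Rbar\}
\end{equation*}
is a subalgebra containing $e_\varpi$.

Let $Y\in\frL$. The elements $xYx=-\frac12[x,[x,Y]]$ and $y'=-\frac12[y,[y,x]]$ lie in $\Rbar$. Proposition \ref{p:isolate}(3) gives $xy'=\ep$. Hence $\Rbar$ contains
\begin{equation*}
xYxy'=(e_OEYe_O)\ep .
\end{equation*}
As $O$ is sparse, it follows that $e_\varpi EYe_\varpi\in\calC$ for $Y=DE$ and for $Y=[DE,D'E]$.

Since $\varpi\notin\Sigma$, we may take $D$ and $D'$ to restrict to indicator functions of points on $\varpi+\Phi$. The first choice of $Y$ then shows that $E_{-\beta}E_\beta e_\varpi\in\calC$ for every root $\beta$. Modulo these elements and $e_\varpi$, a product of three root vectors of total weight zero, applied to $e_\varpi$, is one of
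\begin{equation*}
t=E_{ij}E_{jm}E_{mi}e_\varpi,\qquad t'=E_{ji}E_{mj}E_{im}e_\varpi\qquad(i,j,m\textup{ distinct}).
\end{equation*}
We compute modulo the same elements. Take the second choice of $Y$, with the points $\varpi+\zeta^i-\zeta^j$ and $\varpi+\zeta^i-\zeta^m$. Because $c_{-\alpha}=-c_\alpha$, it gives a nonzero multiple of $t+t'$. On the other hand, $[E_{ij}E_{ji},E_{jm}E_{mj}]e_\varpi\in\calC$ gives $t'-t$. As $\ell$ is odd, $t$ and $t'$ lie in $\calC$.

Finally $\ep DE\ep=(e_\varpi EyDEe_\varpi)^\natural\ep$, and the element in parentheses is a combination of such triple products. This proves Step 1.

{\em Step 2: $\Rbar\ep=\Bbar\ep$.} For $u\in\Rbar\ep$ we have
\begin{equation*}
DEu=[DE,u]\ep+u(\ep DE\ep)\in\Rbar\ep .
\end{equation*}
The map $\Bbar\ep\to\Abar e_\varpi$, $u\mapsto ue_\varpi$, is injective. Indeed $ue_\varpi=0$ implies $ue_O=0$ by $C$-invariance, and $u=ue_O\ep$. The image of $\Rbar\ep$ contains $e_\varpi$ and is stable under all $DE$. By Proposition \ref{p:gen} it is all of $\Abar e_\varpi$, which proves Step 2.

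{\em Step 3: stable subspaces.} Let $\wt H\in\fri\cap\calA$ be a lift of $H$, so that $\wt\ep_\pm\in\calR$. Step 2 and Nakayama's lemma give $\calR\wt\ep_+=\calB\wt\ep_+$. Now extend scalars to $\Qlbar$. The algebra $\calB$ spans the centralizer of $C$ in $\End(V)$, which maps onto $\End(V^C)$. We conclude that
\begin{equation}\label{killed}
\textup{every proper $\fri$-stable subspace of $V^C$ is killed by $\wt\ep_+$.}
\end{equation}

Take a lattice $\Lambda\subset V$ stable under $\calA$ and $C$, and a primitive vector $u\in e_\varpi\Lambda$. The vector $\sum_jC^ju\in V^C$ is nonzero modulo $\ell$, and its reduction is fixed by $\ep$. Hence $\wt\ep_+V^C\neq0$. Since $\ep\in\Abar E$, the same reduction is not killed by $E$. So $\Rad\neq V^C$ by Corollary \ref{c:summary}(2). By \eqref{killed}, $\wt\ep_+$ kills $\Rad$, and therefore $\wt\ep_+M\neq0$. Taking $\fri=\frh$ gives the last assertion of the proposition.

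{\em Step 4: conclusion.} Take $\wt H=[\wt x,\wt y]$, where $\wt y\in\frh\cap\calA$ lifts $y$. Being a commutator, $\wt H$ acts on $M$ through $\mathfrak{sp}(M)$. So the adjoint of $\wt\ep_+$ on $M$ is $\wt\ep_-$.

Suppose $W\subset M$ is $\fri$-stable, proper and nonzero. Then so is $W^\perp$, and $\wt\ep_+$ kills both by \eqref{killed}. From $\wt\ep_+W^\perp=0$ we get $\wt\ep_-M\subset W$. Hence $\wt\ep_+\wt x\,\wt\ep_-$ vanishes on $M$. But
\begin{equation*}
\wt\ep_+\wt x\,\wt\ep_-\wt y\,\wt\ep_+\equiv\wt\ep_+\pmod{\ell\calA},
\end{equation*}
so this product is invertible on $\wt\ep_+M\neq0$. This is a contradiction.
\end{proof}

\section{The image of Galois}
The $r$ weights of Proposition \ref{p:isolate} will give $r$ elements of a maximal torus that move disjoint sets of weights of $M$. We first show how restrictive this is.

\subsection{Torus elements with disjoint supports}

\begin{lemma}\label{l:group}
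Let $\bG\subset\Sp(N)$ be a connected semisimple group acting irreducibly, over an algebraically closed field of characteristic zero. Let $\frg$ be its Lie algebra and $\bT$ a maximal torus. Let $s_1,\dots,s_r\in\bT$ be elements of order $\ell$, with $r\geq9$. Suppose that each weight of $N$ is nontrivial on at most one $s_i$.
\begin{enumerate}
\item The element $s_1$ centralizes all simple factors of $\frg$ but one.
\item If $\frg$ is simple, then $\bG=\Sp(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis shows that no $s_i$ is scalar, so no $s_i$ is central.

(1) Write $N=\bigotimes N_a$ according to the simple factors. Each $s_i$ acts nontrivially on some factor. Suppose that $s_1$ does so on the factor $a$, and $s_2$ on a factor $b\neq a$. Take a weight $\omega$ that is nontrivial on $s_3$, hence trivial on $s_1$ and $s_2$. Changing its $a$-component gives a weight $\omega'$ nontrivial on $s_1$. Changing its $b$-component gives a weight $\omega''$ nontrivial on $s_2$. Then $\omega'+\omega''-\omega$ is a weight nontrivial on both, a contradiction.

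(2) We first find a root $\alpha_{12}$ that is nontrivial on both $s_1$ and $s_2$. Suppose there is none. If $\alpha(s_1)\neq1$ and $\beta(s_2)\neq1$ for roots $\alpha,\beta$, then $\alpha+\beta$ is nontrivial on both, so the two root spaces commute. But the root spaces with $\alpha(s_1)\neq1$ generate a nonzero ideal, hence all of $\frg$. This is absurd.

A weight $\omega$ not orthogonal to $\alpha_{12}$ is nontrivial on $s_1$ or on $s_2$. Otherwise one of $\omega\pm\alpha_{12}$ would be a weight nontrivial on both. Choose $\alpha_{34}$ and $\alpha_{56}$ in the same way. Then every weight is orthogonal to at least two of these three roots. Using the trace form of $N$, we see that the three roots are mutually orthogonal.

The $s_i$ generate $(\ZZ/\ell)^r$, so $\frg$ has rank at least $9$ and is classical. Use the usual coordinates $\varepsilon_j$. Among three mutually orthogonal roots, two involve disjoint sets of coordinates; call them $\alpha$ and $\beta$.

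Let $\omega$ be a weight that is not a multiple of a single $\varepsilon_j$. Permuting coordinates, and changing signs in types $B$, $C$, $D$, gives a Weyl conjugate of $\omega$ orthogonal to neither $\alpha$ nor $\beta$. This is impossible. So, after dualizing in type $A$ if necessary, the highest weight is $c\varepsilon_1$. If $c\geq2$, then $(c-1)\varepsilon_1+\varepsilon_2$ is a weight, which we have just excluded. Hence $N$ is the standard representation. As it is symplectic, $\frg$ has type $C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{pf main}
Fix $r\geq9$ and let $V$ be as in Proposition \ref{p:isolate}. Let $x_i$, $H_i$ and $\ep_{i,\pm}$ be the elements attached to $\varpi_i$. Since the union of the $O_i$ is sparse, $\ep_{i,\pm}\ep_{j,\pm}=0$ for $i\neq j$ and all choices of signs. In particular the $H_i$ commute.

By Proposition \ref{p:irr}, the image of $\frh$ acts absolutely irreducibly on $M$. Over $\Qlbar$, its derived algebra $\frg$ is therefore semisimple and irreducible. Let $\bG\subset\Sp(M\otimes\Qlbar)$ be the corresponding connected group.

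\subsubsection{Compatible lifts}
If $\wt H_i\in\frh\cap\calA$ lifts $H_i$, then $\calA$ decomposes according to the residues of the eigenvalues of $\ad\wt H_i$. The projectors are polynomials in $\ad\wt H_i$ over $\Zl$, so they preserve $\frh\cap\calA$ and $[\frh,\frh]$. The part of residue $0$ is the centralizer of the two projectors $\wt\ep_{i,\pm}$.

We choose lifts $\wt H_j\in[\frh,\frh]\cap\calA$ by induction on $j$. Start with any commutator lifting $H_j$, and project it successively to the part of residue $0$ for $\ad\wt H_1,\dots,\ad\wt H_{j-1}$. This does not change its reduction. The result commutes with $\wt\ep_{i,\pm}$ for all $i<j$.

Thus all the idempotents $\wt\ep_{i,\pm}$ commute. A product of two distinct ones is an idempotent in $\ell\calA$, hence zero.

\subsubsection{The elements $s_i$}
Fix a primitive $\ell$-th root of unity $\eta\in\Qlbar$. On $M\otimes\Qlbar$ put
\begin{equation*}
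s_i=1+(\eta-1)\wt\ep_{i,+}+(\eta^{-1}-1)\wt\ep_{i,-}.
\end{equation*}
By Proposition \ref{p:irr}, $s_i$ has order $\ell$. We claim that the $s_i$ lie in one maximal torus of $\bG$.

Suppose that $s_1,\dots,s_{i-1}$ do. The identity component of their centralizer in $\bG$ is reductive of maximal rank, and contains them in its centre. Its Lie algebra contains the image of $\wt H_i$. Choose a maximal torus $\bT$ of this group whose Lie algebra contains the semisimple part $h$ of that image. The characters of $\bT$ are generated by the weights of $M$. So for each character $\omega$, the number $d\omega(h)$ is integral and has a residue $r(\omega)\in\Fl$. The homomorphism $\omega\mapsto\eta^{r(\omega)}$ is a point of $\bT$, and it acts on $M$ as $s_i$. This proves the claim.

Since the $\wt\ep_{i,\pm}$ are mutually orthogonal, each weight is nontrivial on at most one $s_i$. So Lemma \ref{l:group} applies. We also see that
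\begin{equation}\label{dim}
\dim M\geq 2r .
\end{equation}

\subsubsection{End of the proof}
By Lemma \ref{l:group}(1), $s_1$ centralizes all simple factors of $\frg$ except one, say $\fra$. We have $[H_1,x_1]=2x_1$. So $x_1$ has a lift $\wt x\in\frh\cap\calA$ in the part of residue $2$ for $\ad\wt H_1$. On $M$ it satisfies $s_1\wt xs_1^{-1}=\eta^2\wt x$, and hence its image lies in $\fra$.

The ideal of $\frh$ generated by $\wt x$ therefore maps into $\fra$. By Proposition \ref{p:irr}, $\fra$ acts irreducibly on $M\otimes\Qlbar$. Thus $\frg=\fra$ is simple, and Lemma \ref{l:group}(2) gives $\bG=\Sp(M\otimes\Qlbar)$.

So the image of $\frh$ contains $\mathfrak{sp}(M)$. The similitude character is the inverse of the cyclotomic character, so this image is $\mathfrak{gsp}(M)$. Hence $\GK$ has open image in $\GSp(M)$.

In particular $M$ is absolutely irreducible, and Proposition \ref{p:compare} gives $M^V_\ell\cong M(-d/2)$. The two symplectic forms agree up to a scalar by Schur's lemma. After the twist, the Lie algebra still contains $\mathfrak{sp}$ and the similitude character still has infinite order. The theorem follows. \qed

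\subsection{Proof of Corollary \ref{c:main}}\label{pf cor}
By Theorem \ref{th:main} and \eqref{dim}, we may assume that the image of $\rho^V_\ell$ is open and that $N=\dim M^V_\ell$ exceeds $r$.

(1) For large $p$, the kernel of $\upH^1_c(\Gm,\Kl^V_n)\to M^V_{!*,\FF_p}$ consists of the inertia invariants at $0$ and $\infty$ \cite[\S2.5]{Yun}. Those at $\infty$ vanish because $0$ is not a weight of $V$. The monodromy of $\Kl_n$ at $0$ is a single unipotent block, and Frobenius acts trivially on its invariants \cite[Theorem 7.3.2]{Katz}. So the trace of Frobenius on the kernel is a fixed polynomial in $p$. By the Lefschetz trace formula, $m^V_n(p)+\Tr(\Frob_p,M^V_\ell)$ is a polynomial in $p$ for large $p$.

Suppose an identity as in (1) holds. We may assume that the $\rho_i$ are semisimple and include the cyclotomic character and its inverse. By the Chebotarev theorem and the linear independence of characters, $M^V_\ell\otimes\Qlbar$ is a constituent of a tensor product of copies of the $\rho_i$. Then $\mathfrak{sp}_N$ is a simple factor of the Lie algebra of the Zariski closure of the image of $\bigoplus\rho_i$. This factor acts nontrivially on some $\rho_i$, which forces $N\leq r$. This is a contradiction.

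(2) Identify $M^V_\ell$ with the unramified extension of $\Ql$ of degree $N$, in such a way that multiplication by an element of norm one over the subfield of degree $N/2$ is symplectic. There are such elements arbitrarily close to $1$ that generate the extension. So the image of $\rho^V_\ell$ contains an element whose characteristic polynomial is irreducible over $\Ql$. This condition is open and invariant under conjugation, and the Chebotarev theorem gives (2). \qed

\end{document}
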